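\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\defect}{\mathsf{def}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\JE}{\textsc{J-or-E*}}
\newcommand{\Dec}{\textsc{Dec-Intersection}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\title{Decremental Weighted Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

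\begin{document}
\maketitle

\begin{abstract}
We study how to maintain a $(1-\eps)$-approximate \emph{maximum weight common independent set} of two matroids while an adversary deletes elements. For bipartite matching, which is the case of two partition matroids, polylogarithmic update time has been known since the work of Bernstein, Probst Gutenberg and Saranurak \cite{BGS20}. To our knowledge, no comparable bound was known for general matroids, even with unit weights.

We give an algorithm that makes $\poly(\log n,1/\eps)$ amortized \emph{independence queries} per deletion. The bound does not depend on the weights, and it holds against an adaptive adversary. For graphic and partition matroids the update \emph{time} is $\poly(\log n,1/\eps)$ as well. We build on the way Dudeja \cite{Dud23} balances congestion in weighted graphs: sample according to capacities, and raise the capacities of whatever the duals of the sample leave uncovered. The main new ingredient is a procedure that repairs a primal-dual pair after $k$ changes while querying only about $k$ heavy elements.
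\end{abstract}

\section{Introduction}

A decremental algorithm maintains a solution to a problem while an adversary deletes parts of the input. Approximate matching is well understood in this model. For bipartite graphs, \cite{BGS20,JJST22} maintain a $(1-\eps)$-approximation in $\poly(\log n,1/\eps)$ amortized time. This was carried over to general graphs by \cite{ABD22} and to general weighted graphs by \cite{Dud23}, in both cases for constant $\eps$. The algorithms of \cite{CST25} have a polynomial dependence on $1/\eps$ in general graphs too.

Bipartite matching has a second classical generalization, \emph{matroid intersection}. Here we are given two matroids on the same $n$ weighted elements, and we want a heaviest set that is independent in both. Branchings and rainbow forests are further special cases. The static approximation problem has received much attention \cite{CQ16,CLS19,Qua24}, and it can now be solved with a near-linear number of independence queries \cite{BT25,HK26}. A reduction from the weighted to the unweighted problem is given in \cite{DG26}.

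The dynamic problem is far less developed. The work of \cite{BMNT23} studies dynamic oracles and maintains a basis of a single matroid under deletions, but it solves intersection statically. For unit weights and optimum $r$, one can rerun a static algorithm after every $\eps r$ deletions. This costs $\tilde O_\eps(n/r)$ queries per deletion, which is polynomial whenever $r=n^{1-\Omega(1)}$. With weights, a single deletion may force a rerun. The matching algorithms above do not apply, because they need an explicit graph. We show that the guarantee known for matchings nevertheless holds for every pair of matroids.

\begin{theorem}\label{thm:main}
Let $\M_1,\M_2$ be matroids on $n$ elements with arbitrary positive weights, given by independence oracles, and let $\eps\in(0,1/2)$. There is a randomized decremental algorithm that at all times maintains a common independent set of weight at least $(1-\eps)\cdot\opt$, where $\opt$ is the current optimum. With probability at least $1-n^{-10}$ it makes
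\[
O\big(n\cdot\eps^{-14}\cdot\log^{15}(n/\eps)\big)
\]
queries in total. It never queries a deleted element, and it works against an adaptive adversary.
\end{theorem}

Finding one element that is not a loop can already take $\Omega(n)$ queries, so the total is optimal up to the factor $\poly(\log n,1/\eps)$. Only the number of queries is subject to chance; the approximation guarantee always holds. For explicit matroids we also bound the running time.

\begin{corollary}\label{cor:time}
If each of $\M_1,\M_2$ is an explicitly given graphic or partition matroid, the total update time is $n\cdot\poly(\log n,1/\eps)$ with high probability. This applies to maximum weight branchings, maximum weight rainbow forests, and maximum weight common forests of two graphs.
\end{corollary}

We have not tried to optimize the exponents, and for bipartite matching the specialized algorithms remain faster. Matching in general graphs is not a matroid intersection problem, so Theorem~\ref{thm:main} and the result of \cite{Dud23} are incomparable.

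\subsection{Our Techniques}

\subsubsection{Congestion Balancing for Matchings}

The framework of \cite{BGS20} gives each edge a capacity $\kappa(e)$, initially tiny. It asks for a subroutine that either finds a good fractional matching within the capacities, or finds a set $E^*$ with two properties:
\begin{enumerate}[label=(\roman*)]
\item the total capacity of $E^*$ is small, and
\item every good matching has a noticeable part of its weight in $E^*$.
\end{enumerate}
In the second case the capacities on $E^*$ are multiplied. By (ii) this happens few times, and by (i) the total capacity stays small.

The idea we take from \cite{Dud23}, which extends \cite{ABD22} to weights, is how to find $E^*$. Sample every edge with probability proportional to $\kappa(e)$, compute discretized duals for the sample, and let $E^*$ be the edges that they fail to cover. Weak duality gives (ii), and a union bound over all possible duals gives (i). Static loops of this kind go back to Clarkson \cite{Cla95}. They were used for streaming matching by \cite{Ass24} and for matroid intersection by \cite{Qua24}.

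\subsubsection{Matroid Analogues}

Three obstacles appear when we replace the graph by two oracles.
\begin{enumerate}
\item The matching algorithms keep a fractional solution and round it dynamically, for instance by edge colouring \cite{Waj20}. We have no such rounding procedure for matroids.
\item Matroid duals are chains of flats rather than vertex prices, and the union bound must cope with weights on many scales.
\item Suppose one element carries half of the weight of the solution and has many parallel copies. The adversary can delete the copies one by one, and we cannot revisit the light elements each time. For matchings this is handled by weight reductions \cite{GP13,BCD25,Che26}. The reduction used in \cite{Dud23} costs a factor $(1/\eps)^{O(1/\eps)}$, and the polynomial ones are specific to graphs.
\end{enumerate}

For (a), we keep no fractional solution and work on the sample itself. Elements of weight about $2^{-i}\cdot\opt$ are resampled after every $2^i$ deletions, and only $\tilde O_\eps(2^i)$ of them are drawn. For (b), we observe that whether such an element is covered depends on only $O(2^i/\eps)$ elements of the dual. This gives a union bound for each weight class, and it has enough slack to tolerate $2^i$ adaptive deletions from the sample.

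Obstacle (c) is where most of the work lies. We maintain a weight splitting in the sense of Frank \cite{Fra81}, together with the two greedy sets $A$ and $B$ that it defines. The error of the splitting is essentially the weight of $A\triangle B$. Changing $k$ elements of the sample creates $O(k)$ new elements of $A\triangle B$. We push these around with an auction, and the key point is that \emph{their number never grows}. Each of them disappears or ends on a light element, except for a set of small total weight. So the light elements need not be examined, although they vastly outnumber the heavy ones.

The auction step is a weighted form of the batch auction of Blikstad and Tu \cite{BT25}; see also \cite{SI95}. Running an auction in both directions is an idea from the assignment problem \cite{BCT93}. The rebuilding schedule is a binary counter, as in \cite{BS80}.

\paragraph{Notation}
We write $E$ for the current set of elements and $w(X)=\sum_{e\in X}w(e)$. The matroids are fixed in advance, and $\spn_1,\spn_2$ are their span operators. The adversary may see the entire state of the algorithm, but not its future random choices. We first spend $2n$ queries to discard all loops, so that $w(e)\le\opt$ for every $e\in E$. From now on $n\ge2$, $\eps\le1/10$, and $1/\eps$ is an integer. We set
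\[
L=\lceil\log_2(n/\eps)\rceil .
\]

\subsection*{Some Tools from the Literature}

We use three standard facts. The first is a binary search from \cite{CLS19,Ngu19}. Short proofs of the first two are in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:circuit}
Let $I$ be an independent set whose elements have real keys, and let $e\notin I$ not be a loop. With $O(\log n)$ queries we can decide whether $I+e$ is independent and, if it is not, find an element of minimum key in $C-e$, where $C$ is the unique circuit of $I+e$.
\end{lemma}

Given nonnegative values on the elements of a matroid, the \emph{greedy set} is obtained as follows. Scan the elements of positive value in decreasing order of value, breaking ties by a fixed order, and keep each one that preserves independence.

\begin{lemma}\label{lem:greedy}
Suppose the value of a single element $e$ changes.
\begin{enumerate}
\item If it increases, then either the greedy set is unchanged, or $e$ enters it, no other element enters, and at most one element leaves.
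\item If it decreases, then either the greedy set is unchanged, or $e$ leaves it, no other element leaves, and at most one element enters.
\end{enumerate}
\end{lemma}

\begin{lemma}[Chernoff bound, see \cite{DP09}]\label{lem:chernoff}
If $Y$ is a sum of independent $0/1$ variables with mean $m$, then $\Pr[Y\le m/2]\le e^{-m/8}$.
\end{lemma}

\subsection*{Main Result}

We reduce Theorem~\ref{thm:main} to a version with a fixed target $\mu\ge\opt$.

\begin{definition}
For $0\le i<L$, \emph{class} $i$ consists of the elements with $2^{-i-1}\mu<w(e)\le2^{-i}\mu$. An element is \emph{active} if it lies in some class. The remaining elements of $E$ have total weight at most $n2^{-L}\mu\le\eps\mu$.
\end{definition}

\begin{theorem}\label{thm:fixed}
Suppose that initially $\opt\le\mu$ and there are $N$ active elements. There is an algorithm \Dec($\mu$) that processes deletions with the following guarantees.
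\begin{enumerate}
\item Until it terminates, it maintains a common independent set $J\subseteq E$ with $w(J)\ge(1-5\eps)\mu$.
\item When it terminates, $\opt<(1-\eps)\mu$.
\item It works in phases. Conditioned on the past, each phase is \emph{unlucky} with probability at most $(\eps/n)^{50}$. At most $L/\eps+1$ phases are not unlucky.
\item A phase that processes $D$ deletions makes $O(NL^4/\eps^4+DL^{15}/\eps^{14})$ queries, all on current elements.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_{\max}$ be the largest weight in the current set $E$. Start \Dec{} with $\mu=n\cdot w_{\max}$. Whenever it terminates, immediately restart it with
\[
\mu\leftarrow\min\{(1-\eps)\mu,\ n\cdot w_{\max}\}.
\]
If $E$ is empty, output $\emptyset$. By (b) we always have $\opt\le\mu$, so by (a) the output has weight at least $(1-5\eps)\opt$.

An element $e$ is active in a run only if $w(e)\le\mu<2^Lw(e)$. Since $\mu$ shrinks by a factor $1-\eps$ or more between runs, $e$ is active in at most $1+L/\eps$ runs. Every run has an active element, because $w_{\max}\ge\mu/n>2^{-L}\mu$. So the number of runs, and the sum of $N$ over all runs, are both at most $n(1+L/\eps)$.

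By (c), at most $n(1+L/\eps)^2\le4(n/\eps)^5$ phases are not unlucky. If some phase is unlucky, the first such phase is among the first $4(n/\eps)^5+1$. By a union bound this has probability less than $n^{-10}$. Otherwise (d) bounds the number of queries by $O(nL^6/\eps^6+nL^{15}/\eps^{14})$. Rescaling $\eps$ by a constant completes the proof.
\end{proof}

\section{Algorithm for Theorem~\ref{thm:fixed}}

Fix $\mu\ge\opt$. Each active element has a capacity $\kappa(e)>0$. The \emph{load} of a set $X$ of active elements is $\sum_{e\in X}\kappa(e)w(e)$. One phase is one call to the following subroutine, which we construct in Section~\ref{sec:JE}.

\begin{lemma}\label{lem:JE}
Suppose the current elements of each class have load at most $2L\mu/\eps$. There is an algorithm \JE($\mu,\kappa$) that processes deletions and behaves as follows.
\begin{enumerate}
\item While it runs, it maintains a common independent set $J\subseteq E$ with $w(J)\ge(1-5\eps)\mu$.
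\item When it stops, it returns a set $E^*\subseteq E$ of active elements such that:
\begin{enumerate}[label=(\roman*)]
\item $\kappa(e)<1$ for all $e\in E^*$;
\item every common independent set $X\subseteq E$ with $w(X)\ge(1-\eps)\mu$ has $w(X\cap E^*)\ge\eps\mu$.
\end{enumerate}
\item Call the run \emph{unlucky} if it returns a set $E^*$ whose part in some class has load more than $\mu$. This has probability at most $(\eps/n)^{50}$.
\item If there are at most $N$ active elements and it processes $D$ deletions, it makes $O(NL^4/\eps^4+DL^{15}/\eps^{14})$ queries, all on current elements.
\end{enumerate}
\end{lemma}

\paragraph{Description of \Dec()}
The algorithm calls \JE{} repeatedly and outputs the set that the current call maintains. When a call returns $E^*$, it doubles the capacities on $E^*$. An unlucky call is recognized without any queries, and its answer is ignored.

\begin{algorithm}[H]
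\caption{\Dec($\mu$)}\label{alg:dec}
\begin{algorithmic}[1]
\State $\kappa(e)\leftarrow2^{-L}$ for every active $e$; \ $f\leftarrow0$
\While{$f\le L/\eps$}
\State Run \JE($\mu,\kappa$) on the deletions until it returns $E^*$ \Comment{One phase}
\If{the call was not unlucky}
\State $\kappa(e)\leftarrow2\kappa(e)$ for all $e\in E^*$; \ $f\leftarrow f+1$ \label{line:double}
\EndIf
\EndWhile
\State Terminate
\end{algorithmic}
\end{algorithm}

The analysis rests on the next lemma, which is proved in Section~\ref{sec:balance}.

\begin{lemma}\label{lem:balance}
Every call made by Algorithm~\ref{alg:dec} satisfies the premise of Lemma~\ref{lem:JE}. When the algorithm terminates, $\opt<(1-\eps)\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Part (b) is Lemma~\ref{lem:balance}. By the same lemma we may apply Lemma~\ref{lem:JE} to every phase, which gives (a), (d) and the probability bound in (c). Each phase that ends and is not unlucky increases $f$, and a phase starts only when $f\le L/\eps$. This gives the rest of (c).
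\end{proof}

\section{Proof of Lemma~\ref{lem:balance}}\label{sec:balance}

This is the congestion balancing argument of \cite{BGS20}, with the weighted potential of \cite{Dud23}.

\begin{proof}
Initially each class has load at most $n2^{-L}\mu\le\mu$. An execution of Line~\ref{line:double} adds at most $\mu$ to the load of each class, and deletions only decrease it. At every call the load is therefore at most $(1+L/\eps)\mu\le2L\mu/\eps$.

Suppose that at termination some common independent set $X\subseteq E$ has $w(X)\ge(1-\eps)\mu$. There are no insertions, so $X$ was present throughout. Consider
\[
\Pi=\sum_{e\in X\text{ active}}w(e)\cdot\log_2\big(2^L\kappa(e)\big).
\]
Initially $\Pi=0$. By Lemma~\ref{lem:JE}(b)(ii), each execution of Line~\ref{line:double} increases $\Pi$ by at least $\eps\mu$. So at termination $\Pi\ge(L/\eps+1)\eps\mu>L\mu$. On the other hand, capacities are powers of two and are doubled only when they are below $1$, so they never exceed $1$. Hence $\Pi\le L\cdot w(X)\le L\mu$, a contradiction.
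\end{proof}

\section{Building Blocks for \JE()}

\subsection{Covers and States}

Our duals are of the following form.

\begin{definition}\label{def:cover}
A \emph{cover} is a tuple $\mathcal C=(A,a,B,b)$. Here $A$ is independent in $\M_1$ and $B$ is independent in $\M_2$. The function $a$ assigns to each $e\in A$ a value in $\{\eps w(e),2\eps w(e),\dots,w(e)\}$, and $b$ does the same for $B$. We set $\val(\mathcal C)=a(A)+b(B)$.

For $t>0$ let $A[t]=\{e\in A:a(e)\ge t\}$. Let $c_1(e)$ be the largest $t>0$ with $e\in\spn_1(A[t])$, or $0$ if there is none. Define $B[t]$ and $c_2(e)$ in the same way from $B$, $b$ and $\M_2$. We say that $\mathcal C$ \emph{covers} $e$ if for some integer $0\le s\le1/\eps$,
\[
c_1(e)\ge(1-\eps s)\,w(e)\qquad\text{and}\qquad c_2(e)\ge\eps s\,w(e).
\]
\end{definition}

If $e\in A$, then $c_1(e)=a(e)$. Otherwise $c_1(e)$ is the least $a$-value on the circuit of $A+e$ (not counting $e$), or $0$ if there is no circuit. By Lemma~\ref{lem:circuit}, we can thus test whether $e$ is covered with $O(\log n)$ queries.

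\begin{observation}\label{obs:duality}
If $X$ is a common independent set and $\mathcal C$ covers all its elements, then $w(X)\le\val(\mathcal C)$.
\end{observation}
\begin{proof}
For $t>0$, the set $\{e\in X:c_1(e)\ge t\}$ is independent and lies in $\spn_1(A[t])$, so it has at most $|A[t]|$ elements. Integrating over $t$ gives $c_1(X)\le a(A)$. Likewise $c_2(X)\le b(B)$. Finally, $w(e)\le c_1(e)+c_2(e)$ for every covered $e$.
\end{proof}

The algorithm stores a cover implicitly, through one integer for each sampled element.

\begin{definition2}\end{definition2}\iffalse\fi
\begin{definition}\label{def:state}
A \emph{state} is a triple $\Sigma=(S,\sigma,J)$, where $S$ is a set of elements, $\sigma:S\to\{0,1,\dots,2/\eps\}$, and $J\subseteq S$ is a common independent set. For $e\in S$ put
\[
a(e)=\big(1-\eps\lfloor\sigma(e)/2\rfloor\big)w(e),\qquad b(e)=\eps\lceil\sigma(e)/2\rceil\,w(e),
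\]
and put $a(e)=b(e)=0$ for $e\notin S$. Let $A$ be the greedy set of $\M_1$ for $a$, and let $B$ be the greedy set of $\M_2$ for $b$. The \emph{defect} of the state is
\[
\defect(\Sigma)=w(A\triangle B)+w\big((A\cap B)\setminus J\big).
\]
\end{definition}

On $S$ we have $0\le a(e),b(e)\le w(e)$ and $a(e)+b(e)\in\{w(e),(1+\eps)w(e)\}$. Increasing $\sigma(e)$ by one either raises $b(e)$ or lowers $a(e)$, and it leaves the other value unchanged.

\begin{observation}\label{obs:state}
Let $\Sigma=(S,\sigma,J)$ be a state with $S\subseteq E$. Then $\mathcal C=(A,a,B,b)$ is a cover that covers every element of $S$, and $\val(\mathcal C)\le w(J)+\defect(\Sigma)+\eps\mu$.
\end{observation}
\begin{proof}
Let $e\in S$. If $a(e)>0$, then the greedy algorithm either keeps $e$ or has already spanned it with elements of value at least $a(e)$. So $c_1(e)\ge a(e)$, and similarly $c_2(e)\ge b(e)$. Thus $s=\lfloor\sigma(e)/2\rfloor$ shows that $e$ is covered.

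The set $I=A\cap B$ is common independent, so $w(I)\le\opt\le\mu$. Hence
\[
\val(\mathcal C)\le(1+\eps)w(I)+w(A\triangle B)\le w(J)+w(I\setminus J)+\eps\mu+w(A\triangle B).\qedhere
\]
\end{proof}

\subsection{Sampling: The Set $E^*$ Has Small Load}

Let $\rho=80L/\eps$ and $\gamma=320L^2/\eps^2$. The procedure \textsc{Draw}($i$) picks each current element of class $i$ independently with probability $\min\{1,\rho\kappa(e)\}$. It repeats this experiment until the picked set has weight at most $\gamma\mu$, and returns that set. In particular, it returns at most $\gamma2^{i+1}$ elements.

\begin{lemma}\label{lem:sample}
Let $U$ be the set of current elements of class $i$, and suppose its load is at most $2L\mu/\eps$. For a cover $\mathcal C$, let
\[
V(\mathcal C)=\{e\in U:\ \rho\kappa(e)<1\text{ and }\mathcal C\text{ does not cover }e\}.
\]
With probability at least $1-2e^{-60L}$, the set $R$ returned by \textsc{Draw}($i$) is \emph{good}, in the following sense. Every cover $\mathcal C$ with $\val(\mathcal C)\le\mu$ that covers all but at most $2^i$ elements of $R$ has a set $V(\mathcal C)$ of load at most $\mu$.
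\end{lemma}

\begin{proof}
One experiment has expected weight at most $\rho\cdot2L\mu/\eps=\gamma\mu/2$. By Markov's inequality it is accepted with probability at least $1/2$. So it suffices to show that one experiment fails to be good with probability at most $e^{-60L}$.

We first count the possible sets $V(\mathcal C)$. Let $\theta=\eps2^{-i-1}\mu$. For $e\in U$, every nonzero threshold in Definition~\ref{def:cover} is at least $\eps w(e)>\theta$. Hence $V(\mathcal C)$ is determined by the triples $(1,g,a(g))$ with $g\in A$, $a(g)>\theta$, together with the triples $(2,g,b(g))$ with $g\in B$, $b(g)>\theta$. If $\val(\mathcal C)\le\mu$, there are at most $\mu/\theta=2^{i+1}/\eps$ such triples. They come from a universe of at most $2n/\eps\le2^{L+1}$ triples. So the number of possible sets is at most
\[
(2^{L+1}+1)^{2^{i+1}/\eps}\le\exp(4L2^i/\eps).
\]

Fix one such set $V$ whose load exceeds $\mu$. Its elements weigh at most $2^{-i}\mu$, so $\kappa(V)>2^i$. The expected number of picked elements of $V$ is then $\rho\kappa(V)>\rho2^i\ge2\cdot2^i$. By Lemma~\ref{lem:chernoff}, the probability that at most $2^i$ of them are picked is at most $\exp(-\rho2^i/8)=\exp(-10L2^i/\eps)$. By a union bound, except with probability $\exp(-6L2^i/\eps)\le e^{-60L}$, more than $2^i$ elements are picked from every such $V$. In that case the picked set is good.
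\end{proof}

Since goodness is a statement about all covers at once, the cover may be chosen after the adversary has seen $R$.

\subsection{Algorithm for \textsc{Repair}()}

We now show how to adapt a state to a new sample without querying its light elements. Given a threshold $\lambda\ge0$, call $e$ \emph{heavy} if $w(e)\ge\lambda$, and \emph{light} otherwise.

\begin{lemma}\label{lem:repair}
Let $\Sigma_0=(S_0,\sigma_0,J_0)$ be a state, and suppose we know the heavy elements of its greedy sets $A_0$ and $B_0$. Let $S$ satisfy $|S\triangle S_0|\le k$. Let $\tau>0$, and let $T\ge\max\{L,\ 2w(S)/(\eps\tau)\}$. Then \textsc{Repair}($\Sigma_0,S,\lambda,\tau$) returns a state $\Sigma=(S,\sigma,J)$, along with the heavy elements of its greedy sets, such that
\[
\defect(\Sigma)\le\defect(\Sigma_0)+2\tau+24kT\lambda .
\]
It makes $O(T\nu)$ queries, all on subsets of $S$, where $\nu=|\{e\in S:w(e)\ge\eps\lambda\}|$.
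\end{lemma}

Let $Z_0=A_0\triangle B_0$. Throughout, $A$ and $B$ denote the greedy sets for the current $\sigma$ on $S$. A \emph{token} is an element of $(A\triangle B)\setminus Z_0$. It is a \emph{forward} token if it lies in $A\setminus B$, and a \emph{backward} token if it lies in $B\setminus A$.

\begin{algorithm}[H]
\caption{\textsc{Repair}($\Sigma_0,S,\lambda,\tau$)}\label{alg:repair}
\begin{algorithmic}[1]
\State $\sigma(e)\leftarrow\sigma_0(e)$ for $e\in S\cap S_0$; \ $\sigma(e)\leftarrow0$ for $e\in S\setminus S_0$ \label{line:init}
\While{the set $X$ of heavy forward tokens has $w(X)>\tau$} \label{line:forward}
\State $\sigma(e)\leftarrow\sigma(e)+1$ for all $e\in X$
\EndWhile
\While{the set $X$ of heavy backward tokens has $w(X)>\tau$} \label{line:backward}
\State $\sigma(e)\leftarrow\sigma(e)-1$ for all $e\in X$
\EndWhile
\State $J\leftarrow J_0\cap S$; remove from $J$ all heavy elements that are not in $A\cap B$ \label{line:clean}
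\For{each heavy $e\in(A\cap B)\setminus(A_0\cap B_0)$ that is not in $J$} \label{line:insert}
\For{$\ell=1,2$}
\State If $J+e$ has a circuit $C$ in $\M_\ell$, evict a lightest element of $C-e$ from $J$
\EndFor
\State $J\leftarrow J+e$
\EndFor
\State \Return $(S,\sigma,J)$ and the heavy elements of $A$ and $B$
\end{algorithmic}
\end{algorithm}

An element of $A$ has $a(e)>0$, so $\sigma(e)<2/\eps$. An element of $B$ has $b(e)>0$, so $\sigma(e)>0$. Hence $\sigma$ stays in its range. We call one iteration of either while loop a \emph{round}. The algorithm does not compute $A$ and $B$ in full, and the next observation shows that it does not have to.

\begin{observation}\label{obs:prefix}
The heavy elements of $A$ and $B$ can be computed with $2\nu$ queries.
\end{observation}
\begin{proof}
A heavy element with $a(e)>0$ has $a(e)\ge\eps w(e)\ge\eps\lambda$. So it suffices to run the greedy algorithm on the prefix of its order in which $a(e)\ge\eps\lambda$. This prefix has at most $\nu$ elements, because $a\le w$. The same holds for $b$.
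\end{proof}

A \emph{forward step} at $e\in A\setminus B$ increases $\sigma(e)$ by one. A \emph{backward step} at $e\in B\setminus A$ decreases it by one.

\begin{claim}\label{claim:step}
A forward step at $e$ has the following properties.
\begin{enumerate}
\item No element joins $B\setminus A$, and no element other than $e$ leaves $A\setminus B$.
\item Either $A\triangle B$ is unchanged, or $e$ leaves it and at most one element joins it.
\end{enumerate}
The same holds for a backward step, with $A$ and $B$ exchanged.
\end{claim}
\begin{proof}
We apply Lemma~\ref{lem:greedy}. Suppose the step raises $b(e)$. Then $A$ is unchanged. If $B$ changes, then $e$ enters $B$, so that $e\in A\cap B$, and the only other change is that at most one element leaves $B$.

Suppose instead that the step lowers $a(e)$. Then $B$ is unchanged. If $A$ changes, then $e$ leaves $A$, so that $e\notin A\cup B$, and the only other change is that at most one element enters $A$.

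Both (a) and (b) follow in each case. A backward step raises $a(e)$ or lowers $b(e)$, so it is symmetric.
\end{proof}

By part (a), a round can be viewed as a sequence of single steps, each applied to an element that is still a token.

\begin{claim}\label{claim:tokens}
From Line~\ref{line:init} on, there are at most $4k$ tokens. Each while loop has at most $T$ rounds. At the end, $|(A\cap B)\setminus(A_0\cap B_0)|\le10kT$.
\end{claim}
\begin{proof}
Passing from $\Sigma_0$ to the values set in Line~\ref{line:init} changes at most $2k$ of the values $a(e)$ and $b(e)$. By Lemma~\ref{lem:greedy}, each change alters $A\triangle B$ in at most two elements. This creates at most $4k$ tokens. Afterwards every step is applied to a token, so by Claim~\ref{claim:step}(b) the number of tokens does not increase.

The sum $\sum_{e\in S}\sigma(e)w(e)$ lies between $0$ and $2w(S)/\eps$. Each forward round increases it by more than $\tau$, and each backward round decreases it by more than $\tau$. So each loop has at most $2w(S)/(\eps\tau)\le T$ rounds.

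Altogether there are at most $2k+2T\cdot4k\le10kT$ changes of a value. By Lemma~\ref{lem:greedy}, each lets at most one element enter $A$ or $B$. Every element of $(A\cap B)\setminus(A_0\cap B_0)$ must have entered one of the two sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We bound the two terms of the defect in turn. When the loop in Line~\ref{line:forward} ends, the heavy forward tokens weigh at most $\tau$. By Claim~\ref{claim:step}(a), backward steps create no forward tokens, so this is still true at the end. At that point the heavy backward tokens also weigh at most $\tau$. There are at most $4k$ light tokens. Therefore
\begin{equation}\label{eq:first}
w(A\triangle B)\le w(Z_0)+2\tau+4k\lambda .
\end{equation}

Let $I=A\cap B$ and $I_0=A_0\cap B_0$. From Line~\ref{line:clean} on, all heavy elements of $J$ lie in $I$. When we insert $e\in I$, a circuit of $J+e$ cannot lie inside the common independent set $I$. So it contains a light element of $J$, and the evicted element is light. Removing an element of the unique circuit makes $J+e$ independent in that matroid. Hence $J$ remains a common independent subset of $S$.

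Now take $g\in I\setminus J$ at the end. There are three cases.
\begin{itemize}
\item If $g\notin I_0$, then $g$ is light. Indeed, after Line~\ref{line:insert} has processed it, a heavy element of $I\setminus I_0$ is in $J$, and it is never evicted.
\item If $g\in I_0\cap J_0$, then $g$ survived Line~\ref{line:clean}, since $g\in I$. So it was evicted.
\item Otherwise $g\in I_0\setminus J_0$.
\end{itemize}
Each element of $I\setminus I_0$ is either light itself or causes at most two evictions of light elements. By Claim~\ref{claim:tokens},
\begin{equation}\label{eq:second}
w(I\setminus J)\le w(I_0\setminus J_0)+20kT\lambda .
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} gives the bound on the defect.

The algorithm needs only the heavy elements of $A_0$, $B_0$, $A$ and $B$. It is given the first two. It computes the last two $O(T)$ times, at a cost of $2\nu$ queries each by Observation~\ref{obs:prefix}. Finally it inserts at most $\nu$ elements into $J$, at a cost of $O(\log n)=O(T)$ queries each by Lemma~\ref{lem:circuit}.
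\end{proof}

\section{Algorithm \JE()}\label{sec:JE}

We now combine the building blocks. The parameters are
\[
\tau=\frac{\eps\mu}{6L},\qquad T=\frac{12\gamma L^2}{\eps^2}=O\Big(\frac{L^4}{\eps^4}\Big),\qquad k_j=9\gamma2^j,\qquad\lambda_j=\frac{\tau}{24k_jT}.
\]
Time $t$ is the number of active elements deleted since the call began. The \emph{level} of $t\ge1$ is the largest $j$ such that $2^j$ divides $t$, and the \emph{parent} of $t$ is $t-2^j$. Since $t\le n<2^L$, all levels are smaller than $L$. The state $\Sigma_t=(S_t,\sigma_t,J_t)$ is computed from the state of the parent of $t$, not from $\Sigma_{t-1}$. This keeps errors from accumulating.

\begin{algorithm}[H]
\caption{\JE($\mu,\kappa$)}\label{alg:JE}
\begin{algorithmic}[1]
\State $t\leftarrow0$; \ $S\leftarrow\bigcup_{0\le i<L}\textsc{Draw}(i)$
\State $\Sigma_0\leftarrow\textsc{Repair}(\text{the empty state},S,0,\tau)$ \label{line:root}
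\While{$w(J_t)\ge(1-5\eps)\mu$}
\State Output $J_t$ until an active element is deleted
\State $t\leftarrow t+1$; let $j$ be the level and $t'$ the parent of $t$
\State $S\leftarrow\{e\in S_{t'}\cap E:\text{the class of $e$ exceeds }j\}\cup\bigcup_{0\le i\le j}\textsc{Draw}(i)$
\State $\Sigma_t\leftarrow\textsc{Repair}(\Sigma_{t'},S,\lambda_j,\tau)$ \label{line:child}
\EndWhile
\State Compute the greedy sets of $\Sigma_t$ in full, and let $\mathcal C=(A,a,B,b)$
\State \Return the set $E^*$ of active elements of $E$ that $\mathcal C$ does not cover
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:schedule}
The elements of class $i$ in $S_t$ are those returned by \textsc{Draw}($i$) at time $2^i\lfloor t/2^i\rfloor$, minus those deleted since then. Fewer than $2^i$ have been deleted. In particular, $S_t\subseteq E$ and $w(S_t)\le\gamma L\mu$.
\end{observation}
\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Let $t$ have level $j$ and parent $t'$. If $i\le j$, then $2^i$ divides $t$ and class $i$ is drawn at time $t$. If $i>j$, then $\lfloor t/2^i\rfloor=\lfloor t'/2^i\rfloor$ and class $i$ is inherited from $S_{t'}$.
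\end{proof}

\begin{claim}\label{claim:defect}
For every $t$ we have $\defect(\Sigma_t)\le\eps\mu$. Line~\ref{line:root} makes $O(TN)$ queries, and Line~\ref{line:child} at level $j$ makes $O(k_jT^3)$ queries.
\end{claim}
\begin{proof}
We check the premises of Lemma~\ref{lem:repair}. By Observation~\ref{obs:schedule}, $2w(S)/(\eps\tau)\le T$ in every call. In Line~\ref{line:root} we have $\lambda=0$ and $\nu\le N$. So this call makes $O(TN)$ queries, and $\defect(\Sigma_0)\le2\tau$.

Now let $t$ have level $j$. Its parent $t'$ is $0$ or has a larger level. Thus $\Sigma_{t'}$ was computed with a threshold of at most $\lambda_j$, and we know the heavy elements of its greedy sets. Each of $S_{t'}$ and $S$ has at most $\sum_{i\le j}\gamma2^{i+1}\le4\gamma2^j$ elements in classes $0,\dots,j$. In the other classes they differ by at most $2^j$ deleted elements. Hence $|S\triangle S_{t'}|\le k_j$, and
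\[
\defect(\Sigma_t)\le\defect(\Sigma_{t'})+2\tau+24k_jT\lambda_j=\defect(\Sigma_{t'})+3\tau .
\]
Passing to the parent clears one binary digit of $t$, so we reach $0$ after at most $L$ steps. It follows that $\defect(\Sigma_t)\le3\tau(L+1)\le\eps\mu$.

Finally, $\nu\le w(S)/(\eps\lambda_j)=24k_jT\cdot w(S)/(\eps\tau)\le12k_jT^2$. So the call makes $O(k_jT^3)$ queries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:JE}]
Part (a) follows from the loop condition, since $J_t\subseteq S_t\subseteq E$ and $S_t$ contains only active elements.

Suppose the algorithm stops at time $t$. By Observation~\ref{obs:state} and Claim~\ref{claim:defect}, the cover $\mathcal C$ covers all of $S_t$, and
\[
\val(\mathcal C)\le w(J_t)+2\eps\mu<(1-3\eps)\mu .
\]
An active element $e\in E$ with $\rho\kappa(e)\ge1$ is returned by every draw of its class. It therefore lies in $S_t$ and is covered. So every $e\in E^*$ has $\rho\kappa(e)<1$, which gives (b)(i).

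For (b)(ii), let $X\subseteq E$ be common independent with $w(X)\ge(1-\eps)\mu$. Its inactive elements weigh at most $\eps\mu$. Its covered elements weigh at most $(1-3\eps)\mu$, by Observation~\ref{obs:duality}. All other elements of $X$ are in $E^*$, so $w(X\cap E^*)\ge\eps\mu$.

For (c), note that the capacities are fixed during the call, so the premise of Lemma~\ref{lem:sample} holds at every draw. Each draw uses fresh randomness. Conditioned on the past, it is thus good with probability at least $1-2e^{-60L}$. There are at most $L(n+1)$ draws, so all of them are good except with probability $2L(n+1)e^{-60L}\le(\eps/n)^{50}$.

Assume all draws are good. Fix a class $i$, and let $R$ be its draw at time $2^i\lfloor t/2^i\rfloor$. By Observation~\ref{obs:schedule}, $\mathcal C$ covers all but at most $2^i$ elements of $R$. The elements of $E^*$ in class $i$ were present at the time of this draw, are not covered, and have $\rho\kappa(e)<1$. So they lie in $V(\mathcal C)$, and their load is at most $\mu$. Hence the run is not unlucky.

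For (d), Line~\ref{line:root} makes $O(TN)$ queries, and the last two lines make $O(N\log n)$. At most $D/2^j$ times have level $j$. By Claim~\ref{claim:defect}, Line~\ref{line:child} costs
\[
\sum_{0\le j<L}\frac{D}{2^j}\cdot O(k_jT^3)=O(DL\gamma T^3)=O(DL^{15}/\eps^{14})
\]
in total. Every query is on a subset of the current $S_t$ and at most one more element of $E$.
\end{proof}

\appendix

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Query $I+e$. If it is dependent, sort $I$ by decreasing key. For a prefix $P$ of this order, $P+e$ is dependent exactly when $C-e\subseteq P$. Binary search finds the shortest such prefix, and its last element has minimum key in $C-e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
An element of positive value is in the greedy set exactly when its predecessors in the order do not span it. Suppose the value of $e$ increases. Every other element keeps its predecessors and possibly gains $e$, so no other element enters. If $e$ was in the greedy set, it only loses predecessors, so it stays. The size of the greedy set is the rank of the set of elements of positive value, and this does not decrease. So at most one element leaves, and one can leave only if $e$ enters. This proves (a). Part (b) is (a) applied to the reverse change.
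\end{proof}

\section{Running Time for Graphic and Partition Matroids}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
We work on a real RAM that can generate geometric random variables. We show that, up to factors $\poly(\log n,1/\eps)$, the time obeys the same bounds as the queries.

\emph{Independent sets.} We need to store an independent set under insertions and removals, and to answer the question in Lemma~\ref{lem:circuit}. For a graphic matroid, link-cut trees \cite{ST83} do this in $O(\log n)$ time per operation. For a partition matroid, one search tree per block suffices. For each matroid we keep one such structure for $J$ and one for greedy computations. The second is emptied after use, at the same cost as filling it.

\emph{States.} We store the sample by classes. Listing the elements of weight at least $\eps\lambda_j$ then takes time $O(L+k_jT^2)$. A repair at level $j$ modifies $O(k_jT^2)$ elements. It changes their membership in $S$ and $J$, their values $\sigma$, and the flags recording which heavy elements are in $A$ and $B$. We log all modifications. The parent of $t$ is $t-1$ or an ancestor of $t-1$, so we can restore its state by undoing a suffix of the log. Each modification is undone at most once.

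\emph{Draws.} We keep the current active elements in $O(L^2)$ arrays, one for each class and capacity, and sample from each array by geometric jumps. An experiment is abandoned as soon as its weight exceeds $\gamma\mu$. For class $i$ it then takes time $O(L+\min\{N,\gamma2^i\})$. With high probability, every draw needs $O(L)$ experiments.

\emph{Runs and phases.} A doubly linked list of $E$, sorted by weight, gives $w_{\max}$ and lists the active elements in time $O(N)$. Starting and ending a phase takes time $N\cdot\poly(\log n,1/\eps)$.

Summing as in the proofs of Lemma~\ref{lem:JE}(d) and Theorem~\ref{thm:main} gives the claimed total time. Branchings and rainbow forests are the common independent sets of a graphic matroid and a partition matroid.
\end{proof}

\end{document}
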